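\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Elliptic Carmichael numbers]{A short proof that there are infinitely many elliptic Carmichael numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wright proved that there are $\gg X^{K/(\log\log\log X)^2}$ elliptic Carmichael numbers up to $X$, and that there are infinitely many Lucas--Carmichael numbers. We give a short proof, which yields the larger bound $X^{1/(1000\log\log\log X)}$. An elementary greedy argument replaces the Baker--Schmidt theorem and the bound for Davenport's constant. Of the analytic tools in the earlier proofs we keep only one standard lower bound for primes in arithmetic progressions.
\end{abstract}

\maketitle

\section{Introduction}

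Put
\[
\alpha=8\cdot3\cdot7\cdot11\cdot19\cdot43\cdot67\cdot163 .
\]
Call $n$ \emph{good} if it is squarefree and composite, has an odd number of prime factors, and satisfies
\[
\alpha\mid p+1\quad\text{and}\quad p+1\mid n+1\qquad\text{for every prime }p\mid n .
\]
A good number is by definition a Lucas--Carmichael number. It is also an elliptic Carmichael number, that is, a composite number passing Gordon's primality test \cite{Go} for all curves with complex multiplication. This criterion is well known \cite{EPT}, and we recall its proof in Section~\ref{sec:ell}.

\begin{theorem}\label{main}
For all sufficiently large $X$ there are at least
\[
X^{1/(1000\log\log\log X)}
\]
good integers $n\le X$. Hence the same lower bound holds for elliptic Carmichael numbers and for Lucas--Carmichael numbers.
\end{theorem}

\subsection*{Previous work}
Alford, Granville and Pomerance \cite{AGP}, following a plan of Erd\H os, proved that there are infinitely many Carmichael numbers. Ekstrom, Pomerance and Thakur \cite{EPT} proved the elliptic analogue under a conjecture on the least prime in a progression. Wright \cite{W18}, building on \cite{Ma,W13}, proved it unconditionally, with the lower bound $\gg X^{K/(\log\log\log X)^2}$ for some $K>0$. Theorem~\ref{main} contains both main theorems of \cite{W18}.

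For the parallel problem of ordinary Carmichael numbers in a reduced residue class, Pomerance \cite{Po} streamlined Wright's method and obtained $X^{1/(6\log\log\log X)}$. His is the simplest version of the method that we know. For that problem Larsen \cite{La} obtained $X^{1/168-\varepsilon}$ by a much longer argument. Larsen's main theorem is stated for ordinary Carmichael numbers, but Wright \cite{W26} credits that work with the same bound for Lucas--Carmichael numbers. Our contribution is the proof, and we do not claim a record for the count.

\subsection*{What is new}
As in the earlier work, we find many primes $p=\alpha dk-1$, where $k$ is fixed and $d$ divides a fixed $L$. We then need to multiply an \emph{odd} number of the residues $-p$ and get $1$ modulo $L$. This parity condition is the main difficulty, because bounds for Davenport's constant do not control it. We make three simplifications.

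\begin{enumerate}
\item Both \cite{W18} and \cite{Po} use the Baker--Schmidt theorem on subset products that fill a subgroup \cite{BS}, the bound of van Emde Boas--Kruyswijk and Meshulam for Davenport's constant \cite{EK,Me}, and a further lemma that turns one solution into many \cite{AGP,Ma}. Lemma~\ref{odd} replaces all three. It is the main new ingredient, and its proof uses only the pigeonhole principle and a greedy choice.
\item Both papers use the Brun--Titchmarsh inequality to discard those $k$ that have a factor in common with $L$. We prescribe $k$ modulo $L$ from the start, so nothing has to be discarded.
\item To construct $L$, \cite{W18} uses the Bombieri--Vinogradov theorem and \cite{Po} uses Brun's sieve. We reuse the estimate that is needed anyway to find the primes $p$.
\end{enumerate}

Apart from Chebyshev's estimates, that estimate (Theorem~A below) is the only result we quote in counting good numbers. It is a general theorem of Linnik type, resting on zero-density estimates, and it is also an input to \cite{W18} and \cite{Po}.

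Several ideas are inherited. The overall construction is from \cite{AGP}, including Prachar's device of choosing $k$ by the pigeonhole principle. The quadratic residue condition in Lemma~\ref{primes}, and the observation that exponentially many primes survive it, are Wright's \cite{W13,W18}. Making $q-1$ smooth by forcing a prime factor on it, as in Lemma~\ref{modulus}, follows \cite{Ma,W18}. The greedy selection of disjoint sets in Lemma~\ref{odd} is borrowed from the proof of the Erd\H os--Rado sunflower lemma \cite{ER}.

Throughout, $p,q,\ell$ denote primes, and implied constants are absolute.

\section{Products of odd length}

Suppose that $g^t=1$ for all $g$ in an abelian group, with $t$ odd. If $t$ disjoint sets have the same odd size and the same product, then their union has odd size and product $1$. We show that, for a suitable size, such sets can be chosen greedily.

\begin{lemma}\label{odd}
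Let $G$ be a finite abelian group. Let $s,t$ be positive integers such that $2^s\ge4|G|$, $t$ is odd, and $g^t=1$ for all $g\in G$. Let $g_1,\dots,g_N\in G$, not necessarily distinct, where $N\ge64s^2t$. Then there is an odd integer $h$ with $2st<h<4st$ such that at least $(N/(2h))^h$ sets $I\subseteq\{1,\dots,N\}$ satisfy
\[
|I|=h\qquad\text{and}\qquad\prod_{i\in I}g_i=1 .
\]
\end{lemma}

\begin{proof}
An \emph{$r$-block} is an ordered $r$-tuple $(i_1,\dots,i_r)$ of distinct indices, and its \emph{product} is $g_{i_1}\cdots g_{i_r}$. Let $M_r$ be the largest number of $r$-blocks having the same product. Deleting one entry shows that
\begin{equation}\label{degree}
\parbox{0.8\textwidth}{among the $r$-blocks with a given product, at most $M_{r-1}$ have a given index in a given position.}
\end{equation}
In particular $M_r\le NM_{r-1}$, so $\mu_r=M_r/N^r$ is non-increasing. The total number of $4s$-blocks is at least
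\[
(N-4s)^{4s}\ge N^{4s}(1-16s^2/N)\ge N^{4s}/2,
\]
and there are at most $|G|$ possible products. Therefore
\[
1\ge\mu_{2s}\ge\mu_{2s+1}\ge\dots\ge\mu_{4s}\ge\frac1{2|G|}\ge2^{1-s}.
\]
There are $s$ odd integers $r$ between $2s$ and $4s$. They cannot all satisfy $\mu_r<\mu_{r-1}/2$, since then $\mu_{4s}<2^{-s}$. So we may fix an odd $r$ with
\[
2s<r<4s\qquad\text{and}\qquad M_{r-1}\le 2M_r/N .
\]

Take $M_r$ blocks of length $r$ with a common product $g$, and choose $t$ pairwise disjoint ones in succession. At each step fewer than $rt$ indices have been used, and each could occur in $r$ positions. By \eqref{degree}, the number of blocks ruled out is at most
\[
r^2tM_{r-1}\le\frac{32s^2t}{N}M_r\le\frac{M_r}2 .
\]
So each step offers at least $M_r/2\ge2^{-s}N^r\ge(N/2)^r$ choices.

Put $h=rt$, which is odd. Concatenating the chosen blocks gives at least $(N/2)^h$ different $h$-blocks, each with product $g^t=1$. A set of size $h$ underlies at most $h!\le h^h$ of them.
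\end{proof}

\section{Finding the primes}

Let $\pi(y;m,a)$ be the number of primes $p\le y$ with $p\equiv a\pmod m$. We quote the following from \cite[(0.3) and Theorem 2.1]{AGP}.

\begin{thmA}
Fix $0<B<5/12$. There is a constant $D$ such that, for every large $x$, there are at most $D$ \emph{exceptional} integers, all greater than $\log x$, with the following property. If $(a,m)=1$, if $1\le m\le\min(x^B,\,y/x^{1-B})$, and if no exceptional integer divides $m$, then
\[
\pi(y;m,a)\ge\frac{\pi(y)}{2\varphi(m)} .
\]
\end{thmA}

We use it with $B=0.41$ and $x=z^5$, where $z$ is large. For each exceptional integer that has a prime factor not dividing $\alpha$, choose one such factor. Call the chosen primes, together with the primes dividing $\alpha$, \emph{$z$-bad}. There are $O(1)$ of them.

If $m$ has no $z$-bad prime factor, then no exceptional integer divides $\alpha m$. Indeed, an exceptional integer either has a chosen prime factor, which does not divide $\alpha m$, or is coprime to $m$ and larger than $\alpha$. Since $\alpha z\le z^{1.05}$ for large $z$, Theorem~A gives
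\begin{equation}\label{AP}
\pi(y;\alpha m,a)\gg\frac{y}{m\log z}\qquad(z^4\le y\le z^5)
\end{equation}
whenever $m\le z$ has no $z$-bad prime factor and $(a,\alpha m)=1$. We apply \eqref{AP} twice.

\begin{lemma}\label{modulus}
For every large integer $w$ there is a set $\mathcal Q$ of at least $2w$ primes $q\le w^2$, all congruent to $-1$ modulo $\alpha$, such that
\[
\lcm\{q-1:q\in\mathcal Q\}\le e^{w/12}.
\]
\end{lemma}

\begin{proof}
Put $z=w^{2/9}$. Let $\mathcal Q$ consist of the primes $q\le z^5=w^{10/9}$ such that $q\equiv-1\pmod\alpha$ and $q\equiv1\pmod\ell$ for some prime $\ell\in(z/2,z]$.

There are $\gg z/\log z$ primes $\ell\in(z/2,z]$ that are not $z$-bad. By \eqref{AP} with $m=\ell$, each gives $\gg z^4/\log z$ primes $q$. Each $q$ arises from at most five primes $\ell$, since $(z/2)^6>z^5$. Hence $|\mathcal Q|\gg z^5/(\log z)^2$, and so $|\mathcal Q|\ge2w$ for large $w$.

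Each $q-1$ is the product of the two integers $\ell$ and $(q-1)/\ell$, both at most $u=\lfloor2z^4\rfloor$. So each $q-1$ divides $(u!)^2$, and $\log u!\le u\log u\ll w^{8/9}\log w=o(w)$.
\end{proof}

\begin{lemma}\label{primes}
For every large integer $w$ there are a product $L$ of $w$ distinct primes from $\mathcal Q$, a positive integer $k$ coprime to $L$, and a set $\mathcal P$ of at least $e^{w/3}$ primes $p\le w^{20w}$, such that for every $p\in\mathcal P$:
\begin{enumerate}
\item[(a)] $p=\alpha dk-1$ for some $d\mid L$;
\item[(b)] $-p$ is the square of a unit modulo $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
This time put $z=w^{4w}$. Let $L$ be a product of $w$ distinct primes from $\mathcal Q$ that are not $z$-bad. Then $L^2\le z$.

For a divisor $d$ of $L$ and a residue $b$ modulo $L$, call $(d,b)$ \emph{admissible} if, modulo each prime $q\mid L$, the residue $b$ is nonzero and $1-\alpha db$ is a nonzero square. If $q\mid d$, this allows $q-1$ values of $b$ modulo $q$. If $q\nmid d$, it allows $(q-3)/2$ values, one for each nonzero square other than $1$. By the Chinese remainder theorem, the number of admissible pairs is
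\[
\sum_{d\mid L}\ \prod_{q\mid d}(q-1)\prod_{q\mid L/d}\frac{q-3}2
=\prod_{q\mid L}\frac{3q-5}2\ge\Bigl(\frac75\Bigr)^wL,
\]
because every $q\ge\alpha-1\ge25$.

If $(d,b)$ is admissible, then $\alpha db-1$ is coprime to $\alpha dL$. By \eqref{AP} with $m=dL$ and $y=dz^4$, there are $\gg z^4/(L\log z)$ primes
\[
p\le dz^4\qquad\text{with}\qquad p\equiv\alpha db-1\pmod{\alpha dL}.
\]
Each is at most $z^5=w^{20w}$, satisfies (b), and equals $\alpha dk-1$ with $1\le k\le z^4$ and $k\equiv b\pmod L$. In particular $(k,L)=1$.

The pair $(d,k)$ determines both $b$ and $p$, so we have found $\gg(7/5)^wz^4/\log z$ distinct pairs $(d,k)$. Some $k$ therefore occurs with $\gg(7/5)^w/(w\log w)$ values of $d$, and these give distinct primes $p$. Since $(7/5)^3>e$, there are at least $e^{w/3}$ of them when $w$ is large.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $X$ be large and put
\[
w=\lceil6\log\log X\rceil,\qquad s=w^2,\qquad Y=w^{20w}.
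\]
Take $L$, $k$ and $\mathcal P$ from Lemma~\ref{primes}. The primes in $\mathcal P$ are at most $Y$, and their number $N$ is at least $(\log X)^2$.

Let $G$ be the group of squares in $(\mathbb Z/L\mathbb Z)^\times$. Then $4|G|\le4w^{2w}\le2^s$. The exponent of $G$ is
\[
\lambda=\lcm\{(q-1)/2:q\mid L\}.
\]
It is odd, because every $q\mid L$ is $3$ modulo $4$. By Lemma~\ref{modulus}, $\lambda\le e^{w/12}\le2\sqrt{\log X}$.

Let $t$ be the largest positive odd multiple of $\lambda$ with $Y^{4st}\le X$. There is one, since $4s\lambda\log Y=80\lambda w^3\log w\le\log X$. As $3t$ is also an odd multiple of $\lambda$, we have
\begin{equation}\label{t}
4st\log Y\le\log X<12st\log Y .
\end{equation}
In particular $8st\le\log X$, so $64s^2t\le(8st)^2\le N$.

We may therefore apply Lemma~\ref{odd} to the elements $-p\in G$, for $p\in\mathcal P$. It gives an odd $h$ with $2st<h<4st$, and at least
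\[
\Bigl(\frac N{2h}\Bigr)^h\ge(\log X)^{2st}
\]
sets $S\subseteq\mathcal P$ of size $h$ such that $\prod_{p\in S}(-p)\equiv1\pmod L$.

For such a set put $n=\prod_{p\in S}p$, so that $n\le Y^{4st}\le X$. Since $h$ is odd,
\[
-n=\prod_{p\in S}(-p).
\]
This product is $1$ modulo $L$ by the choice of $S$. It is also $1$ modulo $\alpha k$, because each factor is. As $(\alpha k,L)=1$, we get $\alpha kL\mid n+1$. Thus for each $p\in S$,
\[
\alpha\mid p+1\qquad\text{and}\qquad p+1\mid\alpha kL\mid n+1 .
\]
Since $h$ is odd and at least $3$, the integer $n$ is good.

Different sets $S$ give different integers $n$. By \eqref{t}, the number of good $n\le X$ is therefore at least
\[
(\log X)^{2st}\ge X^{(\log\log X)/(6\log Y)} .
\]
Finally,
\[
6\log Y=120\,w\log w=(720+o(1))\,(\log\log X)(\log\log\log X),
\]
and the stated bound follows. \qed

\section{Good numbers are elliptic Carmichael numbers}\label{sec:ell}

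For completeness we recall the definition and the standard verification (see \cite{EPT}). Let $E:y^2=x^3+ax+b$, with $a,b\in\mathbb Z$ and $\Delta=4a^3+27b^2\ne0$, have complex multiplication by an order in $\mathbb Q(\sqrt{-\delta})$, where $\delta>0$ is squarefree. An integer $n$ coprime to $6\Delta$ \emph{passes Gordon's test for $E$} if the Jacobi symbol $\bigl(\frac{-\delta}n\bigr)$ equals $-1$ and $[n+1]P\equiv O\pmod n$ for every $P\in E(\mathbb Q)$ of infinite order. A composite $n$ coprime to $6$ is an \emph{elliptic Carmichael number} if it passes the test for every such $E$ with $(n,\Delta)=1$.

We use two classical facts. First, the field has class number one, so
\[
\delta\in\{1,2,3,7,11,19,43,67,163\}.
\]
Second, by Deuring's theorem \cite[Chapter 13, \S4]{Lang}, if $p\nmid6\Delta$ and $\bigl(\frac{-\delta}p\bigr)=-1$, then $E$ is supersingular at $p$, and so $|E(\mathbb F_p)|=p+1$.

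Let $n$ be good and coprime to $\Delta$, and let $p\mid n$. Since $p\equiv-1\pmod{24}$, we have $p\nmid6$ and $\bigl(\frac{-1}p\bigr)=\bigl(\frac{-2}p\bigr)=-1$. Each remaining $\delta$ is a prime divisor of $\alpha$ that is $3$ modulo $4$, so quadratic reciprocity gives
\[
\Bigl(\frac{-\delta}p\Bigr)=\Bigl(\frac p\delta\Bigr)=\Bigl(\frac{-1}\delta\Bigr)=-1 .
\]
As $n$ has an odd number of prime factors, $\bigl(\frac{-\delta}n\bigr)=-1$ in every case. Moreover $|E(\mathbb F_p)|=p+1$ divides $n+1$, so $[n+1]P\equiv O\pmod p$ for every $P\in E(\mathbb Q)$ and every $p\mid n$. Since $n$ is squarefree, $[n+1]P\equiv O\pmod n$. Hence $n$ is an elliptic Carmichael number. \qed

\begin{thebibliography}{99}

\bibitem{AGP} W. R. Alford, A. Granville and C. Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. (2) \textbf{139} (1994), 703--722.

\bibitem{BS} R. C. Baker and W. M. Schmidt, \emph{Diophantine problems in variables restricted to the values $0$ and $1$}, J. Number Theory \textbf{12} (1980), 460--486.

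\bibitem{EPT} A. Ekstrom, C. Pomerance and D. S. Thakur, \emph{Infinitude of elliptic Carmichael numbers}, J. Aust. Math. Soc. \textbf{92} (2012), 45--60.

\bibitem{EK} P. van Emde Boas and D. Kruyswijk, \emph{A combinatorial problem on finite abelian groups III}, Report ZW 1969-008, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{ER} P. Erd\H os and R. Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{Go} D. M. Gordon, \emph{Pseudoprimes on elliptic curves}, in: Th\'eorie des nombres (Qu\'ebec, 1987), de Gruyter, Berlin, 1989, 290--305.

\bibitem{Lang} S. Lang, \emph{Elliptic Functions}, 2nd ed., Springer, New York, 1987.

\bibitem{La} D. Larsen, \emph{Carmichael numbers in all possible arithmetic progressions}, arXiv:2504.09056 (2025).

\bibitem{Ma} K. Matom\"aki, \emph{Carmichael numbers in arithmetic progressions}, J. Aust. Math. Soc. \textbf{94} (2013), 268--275.

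\bibitem{Me} R. Meshulam, \emph{An uncertainty inequality and zero subsums}, Discrete Math. \textbf{84} (1990), 197--200.

\bibitem{Po} C. Pomerance, \emph{A note on Carmichael numbers in residue classes}, arXiv:2101.09906 (2021).

\bibitem{W13} T. Wright, \emph{Infinitely many Carmichael numbers in arithmetic progressions}, Bull. London Math. Soc. \textbf{45} (2013), 943--952.

\bibitem{W18} T. Wright, \emph{There are infinitely many elliptic Carmichael numbers}, Bull. London Math. Soc. \textbf{50} (2018), 791--800; arXiv:1609.00231.

\bibitem{W26} T. Wright, \emph{$(a,a)$-Carmichael numbers and greatest common divisors of $p-a$}, arXiv:2607.02738 (2026).

\end{thebibliography}

\end{document}
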